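\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,sectsty}
\newtheorem{theorem}{{\sc Theorem}}
\newtheorem{prop}{{\sc Proposition}}
\newtheorem{lemma}{{\sc Lemma}}
\newtheorem{cor}{{\sc Corollary}}
\newtheorem{defn}{{\sc Definition}}
\sectionfont{\centering\normalfont\scshape}
\subsectionfont{\centering\normalfont}
\newcommand{\one}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\head}[1]{\medskip\noindent\textsc{#1}}

\begin{document}
\title{\textbf{\Large Balanced English Auctions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lotteries are not needed to combine dominant strategies, exact budget balance and an exponentially small chance of misallocation. For a single object and $n$ agents with private values, we construct a \emph{deterministic} English auction with rebates that is dominant strategy incentive compatible, budget-balanced and ex-post individually rational. The highest valued agent wins at all but a fraction $O(n^{3/2}2^{-n})$ of the rankings of the agents. Up to a factor $1+O(1/n)$, this equals the error of the optimal randomized ranking mechanism of Mishra and Sharma. The construction is also asymptotically optimal, among mechanisms that allocate by rank, for any fixed number of identical objects. Exponential convergence persists, without the participation guarantee, when agents demand several units. The exceptional rankings cannot be made harmless: with one object, every deterministic, incentive compatible and budget-balanced mechanism has worst-case efficiency zero.

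\medskip\noindent\textsc{Keywords.} budget balance, deterministic mechanisms, English auction.

\noindent\textsc{JEL Codes.} D82, D44, D71.
\end{abstract}

\section{Introduction}

Can a group allocate an indivisible asset well without drawing lots? Suppose the members of a housing cooperative must decide who gets its one vacant apartment. An auction would find the member who values it most. But there is no outside seller, so the proceeds must go back to the members, and a member who expects a share of the proceeds has a reason to distort his bid.

Green and Laffont (1979) showed that no mechanism is dominant strategy incentive compatible (DSIC), budget-balanced and efficient. Their remedy is to exclude one agent, hold a Vickrey auction among the others, and pay the proceeds to the excluded agent. With $n$ agents who are alike ex ante, this \emph{residual claimant} mechanism misallocates the object with probability $1/n$. Mishra and Sharma (2016) found that the error can be made exponentially small. Their optimal \emph{ranking mechanism} gives the object to the highest valued agent with probability $1-\Theta(n^{3/2}2^{-n})$ and spreads the remaining probability over about $n/2$ other agents.

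The lottery is central to that mechanism. Payments balance because the winning probabilities solve a linear equation exactly, and the incentive and participation constraints are stated in expectation over the draw. Agents must therefore be risk neutral and must trust a draw with very unequal odds. The residual claimant mechanism needs neither. To our knowledge, no deterministic balanced mechanism, and no lottery over such mechanisms, was known to improve on its error of $1/n$. Mishra and Sharma also point to an indirect implementation as an important missing piece. This leads to our question:
\begin{quote}
\textsl{Is the exponential gain over the residual claimant mechanism due to randomization, or can an ordinary deterministic auction achieve it?}
\end{quote}

We show that an English auction achieves it. The price rises and agents drop out. Each increment of the price is credited to one agent, who is determined by the set of agents still bidding. On an exponentially rare set of histories, the auction stops while several agents remain. The mechanism is deterministic, DSIC, budget-balanced and ex-post individually rational (Theorem \ref{th:main}). The fraction of rankings at which it misallocates is within a factor $1+O(1/n)$ of the least possible for a mechanism that allocates by rank, even a randomized one (Theorem \ref{th:lower}). Table \ref{tab} gives some values.

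\begin{table}[h]
\centering
\begin{tabular}{c|c|c|c}
Agents & Residual claimant & Our auction & Optimal ranking mechanism\\
 & (deterministic) & (deterministic) & (randomized)\\ \hline
18 & $5.6\times10^{-2}$ & $6.9\times10^{-3}$ & $6.1\times10^{-4}$\\
20 & $5.0\times10^{-2}$ & $1.8\times10^{-3}$ & $1.9\times10^{-4}$\\
25 & $4.0\times10^{-2}$ & $6.5\times10^{-5}$ & $8.1\times10^{-6}$\\
30 & $3.3\times10^{-2}$ & $2.5\times10^{-6}$ & $3.5\times10^{-7}$\\
40 & $2.5\times10^{-2}$ & $2.8\times10^{-9}$ & $5.4\times10^{-10}$
\end{tabular}
\caption{Error rates with one object. The entries for our auction are upper bounds.}
\label{tab}
\end{table}

Our guarantee needs no prior. If the roles in the auction are assigned at random beforehand, it holds at every profile of values, while incentives, participation and budget balance hold in every realization. The theorem covers several identical objects as well. A variant of the method reaches a multidimensional setting, in which agents demand several units (Theorem \ref{th:multi}).

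We also prove a strengthening of the Green-Laffont impossibility. Every DSIC and budget-balanced mechanism for one object sometimes withholds the object or gives it to an agent whose value is an arbitrarily small fraction of the highest (Theorem \ref{th:zero}). So the errors of a deterministic mechanism can be made very rare, but they cannot all be made small in relative terms.

On the technical side, we reduce budget balance to finding a matching among the subsets of agents. The Green-Laffont impossibility then appears as a surplus of even subsets over odd ones. We remove the surplus at subsets that the auction almost never reaches.

Section \ref{sec:model} sets up the model. Section \ref{sec:eng} describes the auction and states the positive results, and Section \ref{sec:worst} treats the worst case. Section \ref{sec:lit} discusses earlier work and Section \ref{sec:conc} concludes. Proofs not given in the text are in the Appendix.

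\section{The Model}\label{sec:model}

A set $N=\{1,\ldots,n\}$ of agents shares $q<n$ identical indivisible objects. The main case is $q=1$. Except in Section \ref{sec:multi}, each agent wants one object. Agent $i$ has a value $v_i\in[0,\beta]$, where $\beta>0$. If he pays $p_i$, his utility is $v_i-p_i$ with an object and $-p_i$ without one.

A \textbf{mechanism} assigns to each profile $v$ a lottery over sets of at most $q$ winners, and payments $p_i(v)$. We write $f_i(v)$ for the probability that $i$ wins, and we assume that $f$ is Borel measurable. The mechanism is \textbf{deterministic} if all its lotteries are degenerate. It is
\begin{itemize}
\item \textbf{DSIC} if $v_if_i(v)-p_i(v)\ge v_if_i(v_i',v_{-i})-p_i(v_i',v_{-i})$ for all $i$, $v$ and $v_i'$;
\item \textbf{budget-balanced (BB)} if $\sum_ip_i(v)=0$ for all $v$;
\item \textbf{ex-post individually rational (IR)} if $v_if_i(v)-p_i(v)\ge0$ for all $i$ and $v$.
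\end{itemize}
We do not impose symmetry, which is incompatible with DSIC and BB for deterministic mechanisms that allocate a single object (Kato, Ohseto and Tamura, 2015). We write $\one[\cdot]$ for an indicator.

\subsection{A Prior-Free Measure of Error}

Fix any order on the agents for breaking ties. Each profile then induces a \textbf{ranking}, that is, a strict ordering of $N$ by value. A mechanism is \textbf{ordinal} if, at profiles with distinct positive values, its lottery depends only on the ranking. Payments may depend on the values. The \textbf{error rate} of an ordinal mechanism is the probability that the set of winners is not the set of the $q$ highest ranked agents, averaged over the $n!$ rankings.

If values are exchangeable and ties have probability zero, the error rate is the probability of an inefficient allocation. For a ranking mechanism of Mishra and Sharma (2016) in which the top agent wins with probability $\pi_1$, the error rate is $1-\pi_1$. This is the quantity that they minimize.

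\section{English Auctions with Rebates}\label{sec:eng}

A clock price rises from zero, and agents exit one at a time when it reaches their bids. At any moment the active agents form an \textbf{upper set} of the ranking, meaning the set of the $j$ highest ranked agents for some $j\ge0$. We must say when the clock stops and who receives the money.

\begin{defn}
A \textbf{stopping rule} declares each upper set $A$ of each ranking \textbf{open} or \textbf{closed}, subject to the following conditions.
\begin{enumerate}
\item[(S1)] The status of $A$ depends only on the ordered list of the agents outside $A$.
\item[(S2)] An upper set contained in a closed upper set is closed.
\item[(S3)] $N$ is open, and every upper set with at most $q$ agents is closed.
\end{enumerate}
\end{defn}

The \textbf{final set} is the largest closed upper set. The winners are its $q$ members with the lowest indices. Each pays the price $P$, the bid of the highest ranked agent outside the final set.

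\begin{defn}
A \textbf{claimant rule} is a collection of disjoint pairs of subsets of $N$ with the following properties.
\begin{enumerate}
\item[(C1)] The two sets in a pair differ in exactly one agent. He is called the \textbf{claimant} of both sets, and the claimant of $A$ is denoted by $\mu(A)$.
\item[(C2)] Every set that is open in some ranking belongs to a pair.
\item[(C3)] Take a pair with claimant $i$, and two rankings that order $N\setminus\{i\}$ in the same way. If each ranking has an upper set belonging to the pair, these upper sets have the same status.
\end{enumerate}
\end{defn}

Let $A_t=\{j:v_j>t\}$ be the active set at price $t$. While the clock runs, the growth in revenue is credited to the claimant of the active set. Thus agent $i$ receives the rebate
\[
\rho_i(v)=q\int_0^P\one[\mu(A_t)=i]\,dt .
\]
We call the resulting mechanism an \textbf{English auction with rebates}.

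\begin{prop}\label{pr:eng}
Every English auction with rebates is deterministic, ordinal, DSIC, BB and IR, and it allocates all $q$ objects.
\end{prop}

The outcome can be computed from the exits that occur before the clock stops, so the winners never reveal their values. If exits are not announced, a strategy is simply an exit price, and the ascending auction is strategically equivalent to the direct mechanism.

\subsection{The Main Result}

Let
\[
\lambda(n,q)=\binom{n-1}{q}\Big/\binom{n-1}{\lfloor n/2\rfloor}.
\]
For fixed $q$, this is of order $n^{q+1/2}2^{-n}$.

\begin{theorem}\label{th:main}
Let $b=n-2q-3$. Let $k$ be an integer such that $k-q$ is odd, $q<k\le b-q$, and $\binom bk\ge\binom{n-1}q$. There is an English auction with rebates, and hence a deterministic, DSIC, BB and IR mechanism, whose error rate is at most
\[
\delta=\binom{n-1}{q}\left[\frac1{\binom{n-1}{k}}+\frac{(q+1)(2q+3)}{n\binom{b}{k}}\right].
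\]
For fixed $q$, a suitable $k$ gives $\delta=(1+O(1/n))\,\lambda(n,q)$. For large $n$ and every $q\le n/6$, a suitable $k$ gives $\delta\le2^{-n/100}$.
\end{theorem}

We explain the construction for $q=1$. In the usual English auction, the open sets are those with at least two agents. Among them, the sets of even size outnumber the sets of odd size by $n-1$. Each pair in a claimant rule has one set of each parity, so no claimant rule exists. Closing the $n-1$ sets $\{i,n\}$ removes the surplus and gives the residual claimant mechanism. But these small sets are reached often. We instead close $n-1$ even sets of size $k\approx n/2$.

Let $X=\{1,\ldots,5\}$ and $B=N\setminus X$, and let $\F$ be a family of $n-1$ subsets of $B$ of size $k$. A ranking is on \emph{alert} if the top $k$ agents of $B$ form a set in $\F$. It is on \emph{full alert} if the top $k$ agents of $N\setminus\{1\}$ do. The clock stops at the active set $A$ if
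\begin{enumerate}
\item[(a)] $|A|\le1$ or $A\in\F$; or
\item[(b)] the ranking is on full alert and $|A\setminus\{1\}|<k$; or
\item[(c)] the ranking is on alert, and $A$ consists either of one agent of $B$ together with one or two of the agents $1,2,3$, or of two or three agents of $X$.
\end{enumerate}

Clause (a) corrects the count. But a stopped clock must stay stopped, so the subsets of a set in $\F$ must also be closed after certain histories. The difficulty is to make these further closures come in pairs. Clause (b) does so by ignoring agent 1, who can then be the claimant. This fails at the very end, because $\{i\}$ is always closed and cannot be paired with $\{1,i\}$. Clause (c) repairs the failure. The six nonempty proper subsets of $\{1,2,3\}$ can be paired among themselves. So can the twenty subsets of $X$ of size two or three. The claimants of these pairs lie in $X$ and cannot affect the alert.

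\subsection{Computations}

For $q=1$ the construction is explicit. Arrange $B$ on a circle, and let $\F$ consist of the $n-5$ arcs of length $k$ and any four other $k$-subsets of $B$. The claimant is agent 1 except at $O(n^2)$ sets, which are described in the proof. Hence the auction runs in polynomial time. The bound in Theorem \ref{th:main} becomes
\[
\delta=\frac{n-1}{\binom{n-1}{k}}+\frac{10(n-1)}{n\binom{n-5}{k}} .
\]
Table \ref{tab} uses $k=6,8,10,12,18$. The second term is asymptotically negligible, although it is the larger one in the table.

The auction treats the labels $1,\ldots,n$ differently. Regard them as roles to be assigned to the agents, and keep the tie-breaking order attached to the agents themselves.

\begin{cor}\label{cor}
\begin{enumerate}
\item[(i)] Suppose that roles are assigned uniformly at random. At every profile, the allocation is efficient with probability at least $1-\delta$. Every realization is DSIC, BB and IR.
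\item[(ii)] For every joint distribution of values, some deterministic, DSIC, BB and IR mechanism is efficient with probability at least $1-\delta$. Some such mechanism attains at least a fraction $1-\delta$ of the expected first-best welfare.
\end{enumerate}
\end{cor}

\begin{proof}
At a fixed profile, a uniform assignment of roles induces a uniform ranking of the roles. This gives (i). Since values are nonnegative, the expected welfare at each profile is at least $1-\delta$ times the first-best. For (ii), integrate each of these two bounds over the profiles and choose an assignment that does at least as well as the average.
\end{proof}

In (i), truthful bidding is optimal for any agent who prefers a higher realized utility, whatever his attitude to risk. If the tie-breaking order is also drawn at random, the mechanism is symmetric in expectation.

\subsection{Optimality}

The next result compares our auction with mechanisms that may randomize and need not be IR.

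\begin{theorem}\label{th:lower}
\begin{enumerate}
\item[(a)] For fixed $q$, every ordinal, DSIC and BB mechanism has error rate at least $(1-O(1/n))\,\lambda(n,q)$.
\item[(b)] Let $q=1$, and let the values be independent and uniform on $[0,\beta]$. Every DSIC and BB mechanism, ordinal or not, fails to give the object to the highest valued agent with probability at least $\frac{n-1}{n+1}2^{-n}$.
\end{enumerate}
\end{theorem}

Part (a) rests on the balance equation of Mishra and Sharma (2016), and for $q=1$ it is essentially their optimality theorem. Together with Theorem \ref{th:main}, it shows that among ordinal mechanisms, determinism, participation and an ascending format together cost only a factor $1+O(1/n)$. Part (b) shows that the base of the exponential cannot be improved even by a mechanism tailored to the prior.

\subsection{Multi-Unit Demand}\label{sec:multi}

Suppose now that agent $i$ has private marginal values $\beta\ge v_{i1}\ge\cdots\ge v_{iq}\ge0$, so that $j$ objects are worth $v_{i1}+\cdots+v_{ij}$ to him. DSIC now rules out every misreport of this vector. We rank the agents by their first marginal values.

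\begin{theorem}\label{th:multi}
Fix $q$. For all large $n$, there is a deterministic, DSIC and BB mechanism for this model that allocates all objects and has the following property. Its allocation is efficient at every profile whose ranking lies outside a fixed set containing a fraction at most $n^{O(q^2)}2^{-n}$ of the rankings.
\end{theorem}

We do not claim that this mechanism is IR. It runs the Vickrey-Clarke-Groves (VCG) auction except on a rare event. On that event, $q$ small teams of agents each hold an English auction for one object. The stopping rule of each team depends on the reports of the agents outside it, and is chosen to cancel the budget imbalance exactly.

\section{The Worst Case}\label{sec:worst}

At an exceptional ranking, our auction may pass over an agent whose value is far above all the others. The next theorem shows that this cannot be avoided.

\begin{theorem}\label{th:zero}
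Let $q=1$, $n\ge2$ and $0<\eta\le1$. For every DSIC and BB mechanism, there is a profile $v\ne0$ at which
\[
\sum_{i:\;v_i\ge\eta\max_jv_j}f_i(v)<1 .
\]
In particular, every deterministic, DSIC and BB mechanism satisfies
\[
\inf_{v\ne0}\frac{\sum_iv_if_i(v)}{\max_jv_j}=0 .
\]
\end{theorem}

The case $\eta=1$ is the Green-Laffont impossibility.\footnote{The theorem is special to one object. With $q\ge2$, one can split the agents and the objects into two groups, run a Vickrey auction in each, and pay each group's revenue to the other group. A highest valued agent then always wins.} The infimum is the worst-case efficiency criterion of Mishra and Sharma (2016). By that criterion, randomization is indispensable for every $n$. Corollary \ref{cor} shows that a draw of roles before the auction is, asymptotically, all the randomization that their guarantee requires.

Theorems \ref{th:lower} and \ref{th:zero} use one known identity. It is a form of the cubical array lemma of Walker (1980) and of the residual balancedness condition of Mishra and Sharma (2016). Define
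\[
R_i^f(v)=v_if_i(v)-\int_0^{v_i}f_i(x,v_{-i})\,dx,\qquad R^f(v)=\sum_iR_i^f(v).
\]

\begin{lemma}\label{lem:cube}
If a mechanism is DSIC and BB, then each $f_i$ is nondecreasing in $v_i$, and for all profiles $u$ and $w$,
\[
\sum_{S\subseteq N}(-1)^{|S|}R^f(u_S,w_{-S})=0 .
\]
\end{lemma}

\begin{proof}
By Myerson (1981), DSIC implies monotonicity and $p_i(v)=p_i(0,v_{-i})+R_i^f(v)$. BB then gives $R^f(v)=-\sum_ip_i(0,v_{-i})$. The $i$th term does not depend on $v_i$, so its contributions from $S$ and $S\cup\{i\}$ cancel for each $S\not\ni i$.
\end{proof}

\section{Relation to the Literature}\label{sec:lit}

\head{Randomized balanced mechanisms.} The closest work is Mishra and Sharma (2016), published as Long, Mishra and Sharma (2017). The exponential rate is due to them, as is the idea of correcting the budget near the middle rank. Long (2020) studies ranking mechanisms for several identical objects. Mishra and Sharma (2018) study mechanisms that give the object only to a highest valued agent and otherwise withhold it. These mechanisms use lotteries over the allocation, with incentives evaluated in expectation. Faltings (2005) develops the residual claimant idea in general settings.

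\head{Deterministic mechanisms.} Known results for deterministic balanced mechanisms point to very simple forms. Drexl and Kleiner (2015) show that, with two agents and increasing hazard rates, a posted price or an option is optimal. Nath and Sandholm (2019) show that, when valuations over alternatives are unrestricted within a bounded interval, a neutral deterministic mechanism must ignore some agent. Theorem \ref{th:main} shows that the picture is very different for private goods and many agents. Conitzer (2026) poses the computational problem of finding an optimal deterministic, DSIC, BB and IR mechanism for a given prior. We do not address that problem, but Corollary \ref{cor} gives a guarantee for every prior in our model.

\head{Redistribution mechanisms.} Cavallo (2006), Guo and Conitzer (2009) and Moulin (2009) keep the efficient allocation and return most of the VCG revenue. The last two papers obtain an exponentially small surplus. Guo and Conitzer (2014) and de Clippel et al.\ (2014) reduce the total loss by allocating inefficiently, and Guo (2026) obtains a vanishing loss for public projects. This literature allows money to leave the group, while we do not.

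\head{Techniques.} Without their rebates, our auctions are clock auctions in the sense of Milgrom and Segal (2020). Writing VCG payments as integrals along a price path is familiar from Ausubel (2004). Comparing the numbers of even and odd sets is the parity argument of Rivest and Vuillemin (1976). Cancelling unmatched sets along alternating paths is standard in matching theory and in the discrete Morse theory of Forman (1998). The proofs of Theorems \ref{th:lower}(b) and \ref{th:zero} combine Lemma \ref{lem:cube} with Myerson's virtual value calculation.

\section{Conclusion}\label{sec:conc}

An English auction can return all of its revenue to the bidders, keep truthful bidding dominant, and misallocate asymptotically as rarely as the best randomized ranking mechanism. With one object, no deterministic balanced mechanism can guarantee a positive share of the first-best welfare at every profile.

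We leave three questions open. We do not know whether Theorem \ref{th:multi} can be combined with individual rationality, or whether it extends to heterogeneous objects. We also do not know whether a deterministic balanced mechanism can make its worst-case \emph{additive} loss on $[0,\beta]^n$ tend to zero as $n$ grows.

\section*{Appendix: Omitted Proofs}

\subsection*{Proof of Proposition \ref{pr:eng}}

The mechanism is deterministic and ordinal by construction. By (S3), the final set has at least $q$ and fewer than $n$ members. So the price is well defined and all objects are allocated.

\head{Step 1 - Rebates.} Each $A_t$ is an upper set. If $t<P$, it strictly contains the final set and is open. If $t\ge P$, it is contained in the final set and is closed by (S2). Hence
\[
\rho_i(v)=q\int_0^\beta\one[A_t\text{ is open and }\mu(A_t)=i]\,dt .
\]
By (C2), $\sum_i\rho_i=qP$, which is BB.

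Fix $t$ and $v_{-i}$. As $v_i$ varies, $A_t$ equals $D$ or $D\cup\{i\}$ for a fixed set $D\not\ni i$, and the order of the other agents does not change. If these two sets do not form a pair, the integrand is always zero. If they do, it is constant by (C3). So $\rho_i$ does not depend on $v_i$.

\head{Step 2 - Incentives and participation.} Fix $v_{-i}$. Consider the ranking that puts $i$ on top and orders the others by $v_{-i}$. Let $A$ be its final set and $c$ the highest ranked agent outside $A$. Then $i\in A$.

If the bid of $i$ ranks him above $c$, the list of exits up to and including $c$ is unchanged. By (S1), the final set is $A$ and the price is $v_c$. If his bid ranks him below $c$, the exits before his own form a proper initial segment of that list. By (S1), every upper set containing him is then open, so he loses.

Thus either $i$ never wins, or he wins and pays $v_c$ exactly when he ranks above $c$. His rebate does not depend on his bid, so the mechanism is DSIC. A truthful winner has $v_i\ge P$ and rebates are nonnegative, so it is IR. \qed

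\subsection*{Proof of Theorem \ref{th:main}}

For $0\le r\le q$, let $X_r=\{1,\ldots,2r+3\}$. Let $X=X_q$ and $B=N\setminus X$, so that $|B|=b$. For a set $A$, we write $T=A\cap B$ and $Y=A\cap X$. When $|T|\le q$, we write $r=q-|T|$. Primes denote the same quantities for a set $A'$. We write $D^+$ for $D\cup\{1\}$.

\head{Step 1 - The stopping rule.} Let $\F$ be a family of $k$-subsets of $B$, to be chosen in Step 4. A ranking is on \emph{alert} if the top $k$ agents of $B$ form a set in $\F$. It is on \emph{full alert} if the top $k$ agents of $N\setminus\{1\}$ form a set in $\F$. Full alert implies alert. We divide the subsets of $N$ into four disjoint types.
\begin{center}
\begin{tabular}{c|l|l}
Type & Definition & Closed\\ \hline
1 & $|A|\le q$ or $A\in\F$ & always\\
2 & $|T|>q$, $T\notin\F$, $Y\subseteq\{1\}$ & iff $|T|<k$ and full alert\\
3 & $|T|\le q$, $Y\subseteq X_r$, $|Y|\in\{r+1,r+2\}$ & iff alert\\
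4 & all other sets & never
\end{tabular}
\end{center}
For $q=1$, this is the rule given by clauses (a)--(c) in the text.

\head{Step 2 - The rule is valid.} The set $N$ is of type 4, so (S3) holds.

For a type 2 upper set with $|T|<k$, the top $k$ agents of $N\setminus\{1\}$ are $T$ together with the last $k-|T|$ agents other than 1 to exit. For a type 3 upper set, the top $k$ agents of $B$ are $T$ together with the last $k-|T|$ agents of $B$ to exit. This gives (S1).

For (S2), let $A$ be closed, and let $A'$ be $A$ without its lowest ranked member. We show that $A'$ is closed. We may assume that $|A'|>q$.

\head{Case a.} Suppose that $A\in\F$ or that $A$ is of type 2. Then the ranking is on full alert, $Y'\subseteq\{1\}$ and $|T'|<k$. If $|T'|>q$, then $A'$ is a closed set of type 2. Otherwise $|T'|=q$ and $Y'=\{1\}$. Then $A'$ is of type 3, and it is closed because the ranking is on alert.

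\head{Case b.} Suppose that $A$ is of type 3, so that the ranking is on alert. We have $r'\ge r$, so $Y'\subseteq X_{r'}$ and $|Y'|\le r'+2$. Also $|A'|>q$ gives $|Y'|\ge r'+1$. Hence $A'$ is of type 3 and closed.

\head{Step 3 - The sets that agent 1 cannot pair.} Removing agent 1 from a set of type 1, 2 or 3 gives a set of one of these types. So if $D\subseteq N\setminus\{1\}$ is of type 4, then so is $D^+$.

We list the sets $D=T\cup Y\subseteq N\setminus\{1\}$ that are not of type 4 although $D^+$ is. Every $D\in\F$ is such a set, and no set of type 2 is. The remaining ones have $|T|\le q$, and by the table they are exactly those with
\begin{equation}\label{eq:src}
|Y|=r\text{ and }Y\not\subseteq X_r,\qquad\text{or}\qquad|Y|=r+2\text{ and }Y\subseteq X_r .
\end{equation}
We call the sets satisfying \eqref{eq:src} \emph{sources}. They do not depend on $\F$. For each $T$, the number of sources is
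\[
\binom{2q+2}{r}-\binom{2r+2}{r}+\binom{2r+2}{r+2}=\binom{2q+2}{r}.
\]
So there are $\sum_r\binom b{q-r}\binom{2q+2}r=\binom{n-1}q$ sources in all.

Every source has $Y\neq\emptyset$ and has size $q$ or $q+2$. Moreover, $Y$ determines $r$. Indeed, the first alternative in \eqref{eq:src} requires an element of $Y$ above $2|Y|+3$, while the second requires all its elements to be at most $2|Y|-1$. Hence the sources with a given $Y$ are the sets $T\cup Y$, where $T$ runs over all subsets of $B$ of one size $h(Y)\le q$.

\head{Step 4 - Paths and the choice of $\F$.} Consider the following directed network. For each $Y$ that occurs in a source, it has a node $(T',Y)$ for every $T'\subseteq B$ with $h(Y)\le|T'|<k$. It also has one terminal node for every $k$-subset of $B$, shared by all $Y$. An arc adds one agent of $B$ to $T'$ and keeps $Y$, and it enters the terminal node when the size reaches $k$. Every node has capacity one.

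Send one unit from each source, adding the remaining agents of $B$ in uniformly random order. The flow through $(T',Y)$ is $\binom b{h(Y)}/\binom b{|T'|}$. This is at most one because $h(Y)\le|T'|\le b-h(Y)$. The flow into each terminal is $\binom{n-1}q/\binom bk\le1$. By the integrality theorem for network flows, there are node-disjoint routes from all the sources to distinct terminals. Let $\F$ be the set of terminals reached. Then $|\F|=\binom{n-1}q$.

For $q=1$ the routes can be given directly. The sources are the sets $\{i,2,3\}$ with $i\in B$ and the four $3$-subsets of $\{2,3,4,5\}$. From $\{i,2,3\}$, grow the arc of the circle $B$ that starts at $i$. Send the other four sources to four distinct $k$-sets that are not arcs, adding agents in any order.

A route from $T\cup Y$ to a terminal $S$ defines a path of subsets of $N\setminus\{1\}$. The path follows the route to $S\cup Y$ and then deletes the members of $Y$ one at a time, ending at $S$. We record three properties.
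\begin{itemize}
\item \emph{The paths are disjoint.} Sets with fewer than $k$ agents of $B$ correspond to distinct nodes. A set with $k$ agents of $B$ identifies its path by its terminal.
\item \emph{Each path has an odd number of steps.} Its endpoints have sizes $k$ and either $q$ or $q+2$, and $k-q$ is odd.
\item \emph{Every interior set $A'=T'\cup Y'$ is of type 4.} It has more than $q$ members, and $Y'$ is nonempty and omits agent 1. So it is not of type 1 or 2. If $|T'|>q$, it is not of type 3. If $|T'|\le q$, then $Y'=Y$ and $r'<r$. By \eqref{eq:src}, either $Y\not\subseteq X_{r'}$ or $|Y|>r'+2$, so again it is not of type 3.
\end{itemize}

\head{Step 5 - The claimant rule.} We pair the sets of types 2, 3 and 4, each within its own type.

\emph{Type 2.} Pair $T$ with $T^+$. The status of either set depends only on $T$ and the order of $N\setminus\{1\}$. So (C3) holds.

\emph{Type 3.} Fix $T$. The inclusion graph between the $(r+1)$-subsets and the $(r+2)$-subsets of $X_r$ is bipartite and regular, so it has a perfect matching. Use this matching to pair the sets $T\cup Y$. Each claimant lies in $X$, and the status depends only on the order of $B$. So (C3) holds.

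\emph{Type 4.} By Step 3, these are the sets $D$ and $D^+$ for $D\subseteq N\setminus\{1\}$ of type 4, together with the sets $D^+$ for $D$ an endpoint of a path. For a path $D_0,\ldots,D_s$, where $s$ is odd, form the pairs
\[
\{D_j^+,D_{j+1}^+\}\quad(j=0,2,\ldots,s-1),\qquad\{D_j,D_{j+1}\}\quad(j=1,3,\ldots,s-2).
\]
These cover $D_0^+,\ldots,D_s^+$ and $D_1,\ldots,D_{s-1}$ exactly once. Pair every other $D\subseteq N\setminus\{1\}$ of type 4 with $D^+$. All these sets are always open, so (C3) holds.

Conditions (C1) and (C2) hold by construction. We therefore have an English auction with rebates.

\head{Step 6 - The error rate.} An error requires a final set with more than $q$ agents. If that set is in $\F$ or is of type 2, the ranking is on full alert. Under a uniformly random ranking, this has probability $|\F|/\binom{n-1}k$.

Otherwise the final set is of type 3. Then the ranking is on alert and, since $|T|\le q$, some agent of $X$ is among the top $q+1$. The first event has probability $|\F|/\binom bk$, and the second has probability at most $(q+1)(2q+3)/n$. The two are independent, because the order of $B$ is independent of the positions occupied by $X$. Adding the two contributions gives $\delta$.

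\head{Step 7 - Asymptotics.} Choose $k$ of the required parity with $|k-b/2|\le1$. For fixed $q$, we have $k=n/2+O(1)$. Hence
\[
\binom{n-1}k=(1+O(1/n))\binom{n-1}{\lfloor n/2\rfloor}\quad\text{and}\quad\binom bk=\Theta\left(\binom{n-1}k\right).
\]
The hypotheses on $k$ hold for large $n$, and $\delta=(1+O(1/n))\lambda(n,q)$.

For $q\le n/6$, the entropy bound gives $\binom{n-1}q\le2^{0.651n}$. Also $b\ge2n/3-3$, so $\binom bk=\Omega(2^{2n/3}/\sqrt n)$. The hypotheses again hold for large $n$, and $\delta\le2^{-n/100}$. \qed

\subsection*{Proof of Theorem \ref{th:lower}}

\head{Part (a).} Let $\epsilon$ be the error rate, and assume that $n\ge2q$. Averaging the mechanism over all relabelings of the agents preserves DSIC and BB. In the averaged mechanism $f$, at profiles with distinct positive values, the agent of rank $j$ wins with a fixed probability $\pi_j$. By monotonicity, $\gamma_j=\pi_j-\pi_{j+1}\ge0$ for $j<n$.

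At such a profile, write $v_{(j)}$ for the $j$th highest value. The agent of rank $m$ contributes $\sum_{j=m}^{n-1}\gamma_jv_{(j+1)}$ to $R^f$. Thus
\[
R^f(v)=\sum_{j=1}^{n-1}j\gamma_j\int_0^\beta\one[|A_t|>j]\,dt .
\]
Apply Lemma \ref{lem:cube} to profiles $u$ and $w$ with $2n$ distinct positive coordinates and $\max w<\min u$. For a given $t$, the alternating sum of the integrand vanishes unless $\max w\le t<\min u$. In that range it equals $\sum_{s>j}(-1)^s\binom ns=(-1)^{j+1}\binom{n-1}j$. Hence
\begin{equation}\label{eq:bal}
\sum_{j=1}^{n-1}(-1)^jj\gamma_j\binom{n-1}j=0 .
\end{equation}

By the definition of $\epsilon$, we have $\pi_q\ge1-\epsilon$, $\pi_{q+1}\le\epsilon$ and $\sum_{j>q}\pi_j\le q\epsilon$. Therefore
\[
\gamma_q\ge1-2\epsilon,\qquad\sum_{j<q}\gamma_j\le\epsilon,\qquad\sum_{j>q}(j-q)\gamma_j\le q\epsilon .
\]
Let $\Gamma=\max_{q<j<n}\frac j{j-q}\binom{n-1}j$. In \eqref{eq:bal}, bound the term $j=q$ by the absolute values of the other terms, and divide by $q$. Since $j\binom{n-1}j\le q\binom{n-1}q$ for $j<q$, we get
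\[
(1-2\epsilon)\binom{n-1}q\le\epsilon\binom{n-1}q+\epsilon\,\Gamma .
\]
So $\epsilon\ge\binom{n-1}q/\big(3\binom{n-1}q+\Gamma\big)$.

For $j\ge n/4$, we have $j/(j-q)=1+O(1/n)$. For $j<n/4$, this ratio is at most $q+1$, and the binomial coefficient is exponentially smaller than the central one. Hence $\Gamma\le(1+O(1/n))\binom{n-1}{\lfloor n/2\rfloor}$, and the claim follows.

\head{Part (b).} Rescale so that $\beta=1$. Let $\sigma(x)=-1$ for $x\le1/2$ and $\sigma(x)=1$ for $x>1/2$. Let $M(x)=\int_x^1\sigma=\min\{x,1-x\}$, and define
\[
I(f)=\int_{[0,1]^n}R^f(v)\prod_j\sigma(v_j)\,dv .
\]
Integrating Lemma \ref{lem:cube} over $u\in(1/2,1]^n$ and $w\in[0,1/2]^n$ gives $I(f)=0$.

We have $x\sigma(x)-M(x)=\sigma(x)\phi(x)$, where $\phi(x)=2x$ for $x\le1/2$ and $\phi(x)=2x-1$ otherwise. By Fubini's theorem, every allocation rule $g$ therefore satisfies
\[
I(g)=\int_{[0,1]^n}\sum_ig_i(v)\phi(v_i)\prod_j\sigma(v_j)\,dv .
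\]
Let $f^*$ be the efficient rule. Since $0\le\phi\le1$, the difference $|I(f)-I(f^*)|$ is at most the probability that the highest valued agent does not win under $f$.

Finally, $R^{f^*}(v)=\int_0^1\one[|A_t|\ge2]\,dt$ for almost every $v$. Subtracting the cases $|A_t|=0$ and $|A_t|=1$ from the constant 1, and using $\int_0^t\sigma=-M(t)$, we obtain
\[
I(f^*)=\int_0^1\big[-(-M)^n-nM(-M)^{n-1}\big]\,dt=(-1)^n\,\frac{n-1}{n+1}\,2^{-n}.
\]
This proves (b). \qed

\subsection*{Proof of Theorem \ref{th:multi}}

For $Z\subseteq N$, write $H\equiv_ZH'$ if $H-H'$ is a finite sum of functions, each of which is independent of the report of some agent in $Z$. This relation is preserved by multiplication by any function of the reports outside $Z$.

It suffices to construct a DSIC mechanism whose revenue $R'$ satisfies $R'\equiv_N0$. Indeed, we can then write $R'=\sum_ih_i(v_{-i})$, and returning $h_i(v_{-i})$ to each agent $i$ gives BB without affecting incentives.

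\head{Step 1 - The VCG revenue.} The VCG auction gives the objects to the $q$ highest marginal values, with ties between agents broken by the fixed order. Only the $q$ highest ranked agents can win, and an agent who wins nothing pays nothing.

Let $d_i(t)=|\{j:v_{ij}>t\}|$. The maximal welfare of a coalition $T$ is
\[
W(T)=q\beta-\int_0^\beta\Big(q-\sum_{i\in T}d_i(t)\Big)_+dt ,
\]
where $x_+=\max\{x,0\}$. The VCG revenue is $R=\sum_iW(N\setminus\{i\})-(n-1)W(N)$.

The integrand equals $\sum_e(q-|e|)\prod_{i\in T}\one[d_i(t)=e_i]$, where $e$ runs over the nonnegative integer vectors with sum $|e|<q$. The indicator $\one[d_i(t)=e_i]$ equals $\one[v_{i1}\le t]$ if $e_i=0$. Otherwise it equals $\one[v_{i,e_i+1}\le t]-\one[v_{i,e_i}\le t]$. Expanding, we see that $R$ is a constant plus a sum of $O(n^q)$ terms, listed with repetition, of the form
\begin{equation}\label{eq:term}
\pm\int_0^\beta\prod_{i\in T}\one[v_{ij_i}\le t]\,dt .
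\end{equation}
In each term, $T$ is $N$ or $N$ minus one agent, and $j_i=1$ for all but at most $q-1$ agents.

Let $L=O(n^q)$ be twice the number of terms. Let $m\ge2$ be the least even integer with $2^m\ge L$. Choose disjoint teams $G_1,\ldots,G_q$ of $4m+3$ agents each. Let $G$ be their union and $B=N\setminus G$. Choose $S\subseteq B$ with $|S|=\lfloor|B|/2\rfloor$.

\head{Step 2 - The rare event.} Let $E$ be the event that the $|S|+q-1$ highest ranked agents of $B$ include all of $S$. It depends only on the reports of $B$. Since $|G|=O(q^2\log n)$, the fraction of rankings in $E$ is
\[
\binom{|S|+q-1}{q-1}\Big/\binom{|B|}{|S|}\le n^{O(q^2)}2^{-n}.
\]

Take the terms \eqref{eq:term} with $T=N$. In each of them, replace the factor of every $i\in S$ by
\[
\one[v_{ij_i}\le t]-1=-\one[v_{ij_i}>t].
\]
Let $\Psi$ be the sum of the resulting terms. Then $R\equiv_N\Psi$.

If a term of $\Psi$ is nonzero, then for some $t$, all agents of $S$ and at most $q-1$ other agents of $B$ have first marginal value above $t$. Hence $\Psi=0$ outside $E$.

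\head{Step 3 - Dividing the terms among the teams.} The function $R-\Psi$ is a constant plus at most $L$ terms. Modulo $\equiv_G$, we may discard the constant and the terms that omit an agent of $G$. In each remaining term, at most $q-1$ agents have $j_i\ne1$. So some team has $j_i=1$ for all its members, and we assign the term to the first such team.

In a term assigned to $G_a$, the product of the factors of the agents outside $G_a$ is the indicator of an interval of values of $t$. It can be written as $\one[t\ge\alpha]-\one[t\ge\alpha']$, where $\alpha\le\alpha'\le\infty$. Therefore
\begin{equation}\label{eq:teams}
R-\Psi\equiv_G\sum_{a=1}^q\int_0^\beta\big(\psi_a^+(t)-\psi_a^-(t)\big)\prod_{i\in G_a}\one[v_{i1}\le t]\,dt .
\end{equation}
Here $\psi_a^+$ and $\psi_a^-$ are nondecreasing, right-continuous functions with values in $\{0,\ldots,L\}$. They depend only on the reports outside $G_a$.

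\head{Step 4 - The auction of a team.} Write $G_a=\{z\}\cup U\cup U'$ with $|U|=|U'|=2m+1$. Let $K$ be the family of sets $Y\subseteq G_a$ such that $Y\setminus\{z\}$ is either a subset of $U$ of size less than $m$, or a subset of $U'$ of size at most $m$. Pairing sets that differ only in $z$ shows that $\sum_{Y\in K}(-1)^{|Y|}=0$.

Fix a list of the $m$-subsets of $U$ and a list of the $(m+1)$-subsets of $U'$. Each has $\binom{2m+1}m\ge2^m\ge L$ entries. Form $K_t$ by adding to $K$ the first $\psi_a^-(t)$ sets of the first list and the first $\psi_a^+(t)$ sets of the second. The family $K_t$ grows with $t$, is closed under taking subsets, and contains all singletons. Since $m$ is even,
\[
\sum_{Y\in K_t}(-1)^{|Y|}=\psi_a^-(t)-\psi_a^+(t).
\]

Sell one object to the team by an ascending clock. Members exit one at a time at their first marginal values, in the order of the ranking. The clock stops at the first moment at which the active set belongs to $K_t$, where $t$ is the current price. The active member with the lowest index wins and pays the clock price $P_a$.

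A member's report affects this auction only through his exit. Either he cannot win, or there is a price independent of his report such that he wins at that price when he bids above it and loses when he bids below it. So the auction is DSIC.

Let $Y_t=\{i\in G_a:v_{i1}>t\}$. Since $K_t$ grows and is closed under taking subsets, $P_a=\beta-\int_0^\beta\one[Y_t\in K_t]\,dt$. Writing $\xi_i=\one[v_{i1}\le t]$, we have
\[
\one[Y_t\in K_t]=\sum_{Y\in K_t}\ \prod_{i\in Y}(1-\xi_i)\prod_{i\in G_a\setminus Y}\xi_i .
\]
In the expansion, the coefficient of $\prod_{i\in G_a}\xi_i$ is $\psi_a^-(t)-\psi_a^+(t)$, and every other monomial omits a member of $G_a$. Hence, modulo $\equiv_{G_a}$, the price $P_a$ equals the $a$th summand in \eqref{eq:teams}. This gives $\sum_aP_a\equiv_GR-\Psi$.

\head{Step 5 - The mechanism.} Outside $E$, run the VCG auction. On $E$, run the $q$ team auctions, and let the agents of $B$ receive nothing and pay nothing. All objects are allocated, and the allocation is efficient outside $E$. Since $E$ depends only on the reports of $B$, and $\Psi$ vanishes outside $E$, the revenue satisfies
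\[
R'=R+\one[E]\Big(\sum_aP_a-R\Big)\equiv_GR-\one[E]\,\Psi=R-\Psi\equiv_N0 .
\]

It remains to check DSIC. An agent of $G$ cannot affect $E$, and he faces a DSIC mechanism whether or not $E$ holds.

Now fix $i\in B$ and $v_{-i}$. Every report with which $i$ wins something in the VCG auction puts him among the top $q$ agents. All such reports give the same set of top $|S|+q-1$ agents of $B$. So $E$ holds for all of them or for none of them. If it holds for all, then $i$ receives nothing and pays nothing whatever he reports. If it holds for none, his outcome is his VCG outcome whatever he reports. In both cases truthful reporting is optimal. \qed

\subsection*{Proof of Theorem \ref{th:zero}}

Suppose, to the contrary, that at every $v\neq0$ the object goes with probability one to an agent with $v_i\ge\eta\max_jv_j$.

Fix $a>0$. Let $u_1,\ldots,u_n$ be independent, with $\Pr(u_i>x)=a/(a+x)$ for $0\le x<\beta$ and an atom of mass $a/(a+\beta)$ at $\beta$. For any bounded measurable $g$,
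\begin{align*}
\Ex\Big[u_ig(u_i)-\int_0^{u_i}g(x)\,dx\Big]
&=\int_0^\beta g(x)\Big[\frac{ax}{(a+x)^2}-\frac a{a+x}\Big]dx+\frac{a\beta}{a+\beta}\,g(\beta)\\
&=a\big(g(\beta)-\Ex\,g(u_i)\big).
\end{align*}

For $S\subseteq N$, let $v^S=(u_S,0_{-S})$. Agents outside $S$ contribute nothing to $R^f(v^S)$. Applying the identity to each $i\in S$, conditionally on the other values, gives
\[
\frac1a\,\Ex\,R^f(v^S)=\sum_{i\in S}\Ex\,f_i(\beta,v^S_{-i})-\Ex\sum_{i\in S}f_i(v^S).
\]

Let $S\ne\emptyset$. Almost surely $v^S\ne0$, so our supposition gives $\sum_{i\in S}f_i(v^S)=1$. It also gives $f_i(\beta,v^S_{-i})=1$ unless some other agent has a value of at least $\eta\beta$. That event has probability at most $na/(a+\eta\beta)$, which tends to zero with $a$. Hence $\frac1a\Ex R^f(v^S)\to|S|-1$ as $a\to0$. For $S=\emptyset$, we have $R^f(v^S)=0$.

Now apply Lemma \ref{lem:cube} with $w=0$, take expectations, divide by $a$, and let $a\to0$. Since $n\ge2$, we obtain
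\[
0=\sum_{S\ne\emptyset}(-1)^{|S|}(|S|-1)=1 ,
\]
a contradiction. This proves the first claim.

If the mechanism is deterministic, its welfare at the profile just found is less than $\eta\max_jv_j$. Since $\eta$ is arbitrary, the second claim follows. \qed

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Ausubel, L. M. (2004): ``An efficient ascending-bid auction for multiple objects,'' \emph{American Economic Review}, 94.

Cavallo, R. (2006): ``Optimal decision-making with minimal waste: Strategyproof redistribution of VCG payments,'' \emph{Proceedings of AAMAS}.

Conitzer, V. (2026): ``Open problem: Computing the optimal deterministic budget-balanced mechanism,'' arXiv:2610.08795.

de Clippel, G., V. Naroditskiy, M. Polukarov, A. Greenwald and N. R. Jennings (2014): ``Destroy to save,'' \emph{Games and Economic Behavior}, 86.

Drexl, M. and A. Kleiner (2015): ``Optimal private good allocation: The case for a balanced budget,'' \emph{Games and Economic Behavior}, 94.

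Faltings, B. (2005): ``A budget-balanced, incentive-compatible scheme for social choice,'' \emph{Agent-Mediated Electronic Commerce VI}.

Forman, R. (1998): ``Morse theory for cell complexes,'' \emph{Advances in Mathematics}, 134.

Green, J. R. and J.-J. Laffont (1979): \emph{Incentives in Public Decision Making}, North-Holland.

Guo, M. (2026): ``Asymptotically optimal public project redistribution without bounded precision: A complex-analytic proof,'' arXiv:2610.10995.

Guo, M. and V. Conitzer (2009): ``Worst-case optimal redistribution of VCG payments in multi-unit auctions,'' \emph{Games and Economic Behavior}, 67.

Guo, M. and V. Conitzer (2014): ``Better redistribution with inefficient allocation in multi-unit auctions,'' \emph{Artificial Intelligence}, 216.

Kato, M., S. Ohseto and S. Tamura (2015): ``Strategy-proofness versus symmetry in economies with an indivisible good and money,'' \emph{International Journal of Game Theory}, 44.

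Long, Y. (2020): ``Optimal budget-balanced ranking mechanisms to assign identical objects,'' \emph{Economic Theory}, 70.

Long, Y., D. Mishra and T. Sharma (2017): ``Balanced ranking mechanisms,'' \emph{Games and Economic Behavior}, 105.

Milgrom, P. and I. Segal (2020): ``Clock auctions and radio spectrum reallocation,'' \emph{Journal of Political Economy}, 128.

Mishra, D. and T. Sharma (2016): ``Balanced ranking mechanisms,'' arXiv:1604.08379.

Mishra, D. and T. Sharma (2018): ``A simple budget-balanced mechanism,'' \emph{Social Choice and Welfare}, 50.

Moulin, H. (2009): ``Almost budget-balanced VCG mechanisms to assign multiple objects,'' \emph{Journal of Economic Theory}, 144.

Myerson, R. B. (1981): ``Optimal auction design,'' \emph{Mathematics of Operations Research}, 6.

Nath, S. and T. Sandholm (2019): ``Efficiency and budget balance in general quasi-linear domains,'' \emph{Games and Economic Behavior}, 113.

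Rivest, R. L. and J. Vuillemin (1976): ``On recognizing graph properties from adjacency matrices,'' \emph{Theoretical Computer Science}, 3.

Walker, M. (1980): ``On the nonexistence of a dominant strategy mechanism for making optimal public decisions,'' \emph{Econometrica}, 48.

\endgroup
\end{document}
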